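\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\let\setminus=\smallsetminus
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Squared Hamiltonian cycles by a greedy construction]{Squared Hamiltonian cycles in 3-uniform hypergraphs by a greedy construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{hypergraphs, Hamiltonian cycles, P\'osa's conjecture}
\subjclass[2020]{Primary: 05C65. Secondary: 05C45}

\begin{abstract}
We give a short elementary proof of the theorem of Bedenknecht and Reiher that minimum pair-degree $(4/5+o(1))n$ forces a squared Hamiltonian cycle in a $3$-uniform hypergraph on $n$ vertices. A single path is grown greedily, in such a way that the degree condition persists in the set of unused vertices. The proof is self-contained and needs no regularity lemma, no reservoir, and no random choices.
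\end{abstract}

\maketitle

\section{Introduction}

\subsection{Graphs}
By a theorem of Dirac~\cite{Dirac}, minimum degree $n/2$ forces a Hamiltonian cycle in a graph on $n\ge3$ vertices. P\'osa (for $k=2$) and Seymour (in general) conjectured that minimum degree $kn/(k+1)$ forces the $k$-th power of such a cycle. Koml\'os, S\'ark\"ozy, and Szemer\'edi~\cite{KSS} confirmed this for large $n$ by the regularity method. For a recent treatment of the graph problem without that method, see Wang and Wei~\cite{WW}.

\subsection{Hamiltonian cycles in hypergraphs}
All hypergraphs $H=(V,E)$ below are $3$-uniform. The \emph{pair-degree} of two distinct vertices is the number of edges containing both, and $\delta_2(H)$ is the least pair-degree in $H$. R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS06} showed that $\delta_2(H)\ge(1/2+o(1))|V|$ guarantees a \emph{tight Hamiltonian cycle}, that is, a cyclic ordering of $V$ in which any three consecutive vertices form an edge. Their \emph{absorption method} reduces the problem to finding an almost spanning cycle through a specially prepared path, and we use it as well.

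\subsection{Squared Hamiltonian cycles in hypergraphs}
Four distinct vertices span a \emph{tetrahedron} if all four triples among them are edges. A \emph{squared walk} is a sequence of at least three vertices in which any three consecutive terms form an edge and any four consecutive terms span a tetrahedron. If no vertex is repeated, it is a \emph{squared path}. Its first three and its last three vertices, in their given order, are its \emph{end-triples}. A \emph{squared cycle} is defined in the same way for a cyclic sequence of distinct vertices, and it is \emph{Hamiltonian} if it contains all of $V$. Our aim is a simple proof of the following result.

\begin{theorem}[Bedenknecht and Reiher~\cite{BR}]\label{thm:main}
For every $\alpha>0$ there is an integer $n_0$ such that every $3$-uniform hypergraph $H$ on $n\ge n_0$ vertices with $\delta_2(H)\ge(4/5+\alpha)n$ has a squared Hamiltonian cycle.
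\end{theorem}

A construction of Pikhurko~\cite{Pi} shows that no constant below $3/4$ can replace $4/5$. The original proof of Theorem~\ref{thm:main} combines a long analysis of connectivity with a reservoir, a tiling argument, and the hypergraph regularity method. Pavez-Sign\'e, Sanhueza-Matamala, and Stein~\cite{PSS} extended the theorem to all uniformities and powers, and Bandyopadhyay, Lo, and Mycroft~\cite{BLM} lowered the constant to $7/9$. Both papers also rely on hypergraph regularity. Lang and Sanhueza-Matamala~\cite{LS} avoid regularity and absorption by deducing the result from their hypergraph bandwidth theorem, whose proof requires a general theory of blow-up covers and allocations.

We do not improve the constant. Our proof quotes no other result, and it gives a polynomial bound on $n_0$ (Remark~\ref{rem:n0}). It rests on two points. First, any two edges can be joined by an explicit squared walk, which a deletion argument turns into a path. Second, for any weighting of the unused vertices there is a long squared path whose mean weight is almost the overall mean, or larger. With suitable weights, removing this path essentially preserves the degree condition, so the step can be repeated until few vertices remain.

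Several ingredients come from earlier work.
\begin{itemize}
\item The absorbers are those of~\cite{BR}. The fact that two edges sharing a pair extend to tetrahedra by a common vertex is used in a variant form in~\cite{BR} and is explicit in~\cite{PSS,BLM}.
\item Lemma~\ref{lem:lift} adapts the deletion argument by which long tight paths are found in dense partite hypergraphs~\cite{RRS08}.
\item Growing a path while preserving a degree condition on the remaining vertices is the strategy of Glock, Gould, Joos, K\"uhn, and Osthus~\cite{GGJKO} for counting tight Hamiltonian cycles. They use random walks guided by fractional matchings. Joos, K\"uhn, and Sch\"ulke~\cite{JKS} also let such walks collect absorbers.
\item In place of random walks we use exponential potentials, a standard device~\cite{Sp,AHK}. The choice of vertices by rank in Lemma~\ref{lem:heavy} is familiar from duality arguments for fractional matchings, as in~\cite{KM}.
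\end{itemize}

\section{Building squared Hamiltonian cycles}\label{sec:outline}

We may assume $\alpha\le1/5$, since otherwise Theorem~\ref{thm:main} is vacuous. For the rest of the article we put
\[
\mu=\alpha^9\qquad\text{and}\qquad k=\Bigl\lceil\frac{60}{\alpha\mu}\Bigr\rceil ,
\]
and we fix a hypergraph $H=(V,E)$ with $|V|=n$ and $\delta_2(H)\ge(4/5+\alpha)n$, where $n$ is sufficiently large in terms of $\alpha$.

For a pair $xy$ of distinct vertices let $B_{xy}=\{z\in V\colon xyz\notin E\}$. This set contains $x$ and $y$, and $|B_{xy}|\le(1/5-\alpha)n$. For nonempty $U\subseteq V$ write
\[
\rho_{xy}(U)=\frac{|B_{xy}\cap U|}{|U|}\qquad\text{and}\qquad \rho(U)=\max_{xy}\rho_{xy}(U),
\]
where the maximum is over all pairs in $V$, not only those in $U$.

\begin{dfn}
A set $U\subseteq V$ is \emph{good} if $|U|\ge\mu n/2$ and $\rho(U)\le(1-2\alpha)/5$.
\end{dfn}

In particular, $V$ is good. The constant $4/5$ enters through the following immediate consequence of the definition.
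\begin{equation}\label{eq:five}
\parbox{0.85\textwidth}{\itshape If $U$ is good, then for any five or fewer pairs in $V$ there are at least $2\alpha|U|$ vertices in $U$ that form an edge with each of these pairs.}
\end{equation}

The theorem follows from three propositions, which are proved in Sections~\ref{sec:con}, \ref{sec:abs}, and~\ref{sec:cover}, respectively.

\begin{prop}[Connecting Lemma]\label{prop:con}
Let $U$ be good and let $Z\subseteq V$ satisfy $|Z\cap U|\le\alpha|U|/2$. If $r_1r_2r_3$ and $r'_1r'_2r'_3$ are disjoint edges contained in $Z$, then there is a squared path $r_1r_2r_3\,v_1\dots v_{19}\,r'_1r'_2r'_3$ with $v_1,\dots,v_{19}\in U\setminus Z$.
\end{prop}

\begin{prop}[Absorbing path]\label{prop:abs}
There is a squared path $A$ on at most $\alpha n$ vertices such that for every $X\subseteq V\setminus V(A)$ with $|X|\le\mu n$ some squared path has vertex set $V(A)\cup X$ and the same end-triples as $A$.
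\end{prop}

\begin{prop}[Almost spanning path]\label{prop:cover}
Every squared path on at most $\alpha n$ vertices is an initial segment of a squared path $P$ such that $V\setminus V(P)$ is good and has at most $\mu n$ elements.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $A$ from Proposition~\ref{prop:abs} and extend it to a path $P$ as in Proposition~\ref{prop:cover}. Apply Proposition~\ref{prop:con} with $U=V\setminus V(P)$ and $Z=V(P)$ to join the last triple of $P$ to its first triple. This gives a squared cycle that contains $A$ as a segment and misses a set $X$ of at most $\mu n$ vertices. Replacing $A$ by a squared path on $V(A)\cup X$ with the same end-triples makes the cycle Hamiltonian.
\end{proof}

\section{Connecting Lemma}\label{sec:con}

\subsection{From walks to paths}
The next lemma removes the repetitions from a walk, provided that there are many walks following the same pattern. We write $[s]=\{1,\dots,s\}$.

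\begin{lemma}\label{lem:lift}
Let $L\ge4$ and let $i_1,\dots,i_L\in[s]$ be a sequence in which any four consecutive terms are distinct. Let $U$ be a finite set and let $\cS\subseteq U^s$ satisfy $|\cS|>sL|U|^{s-1}$. Then there are distinct $v_1,\dots,v_L\in U$ such that for every $j\in[L-3]$ some $(z_1,\dots,z_s)\in\cS$ satisfies
\[
(v_j,v_{j+1},v_{j+2},v_{j+3})=(z_{i_j},z_{i_{j+1}},z_{i_{j+2}},z_{i_{j+3}}).
\]
\end{lemma}

\begin{proof}
A \emph{line} is a set of $|U|$ tuples in $U^s$ that agree in all coordinates but one. There are $s|U|^{s-1}$ lines. Starting from $\cS$, as long as some line contains at least one but at most $L$ of the remaining tuples, delete those tuples. No line is used twice, so we end with a nonempty set $\cS'\subseteq\cS$. Every line meeting $\cS'$ contains more than $L$ of its elements.

Pick any $\mathbf z^0\in\cS'$. For $j=1,\dots,L$ in turn, we can choose $\mathbf z^j\in\cS'$ that agrees with $\mathbf z^{j-1}$ outside coordinate $i_j$ and whose entry $v_j$ in that coordinate differs from $v_1,\dots,v_{j-1}$. Since $i_j,\dots,i_{j+3}$ are distinct, the tuple $\mathbf z^{j+3}$ has the entries $v_j,\dots,v_{j+3}$ in these four coordinates.
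\end{proof}

\subsection{The connecting walk}
We pass from one edge to the other by exchanging one vertex at a time.

\begin{proof}[Proof of Proposition~\ref{prop:con}]
Choose eleven distinct vertices of $U\setminus Z$ one after another, as follows.
\begin{enumerate}
\item Choose $a,b,c$ such that $r_1r_2r_3\,abc$ is a squared path, and then $z,y,x$ such that $xyz\,r'_1r'_2r'_3$ is a squared path. Each of these vertices has to form an edge with three given pairs.
\item Choose $u$ forming an edge with each of $bc$, $yc$, and $yz$. Now
\[
abc,\quad ubc,\quad uyc,\quad uyz,\quad xyz
\]
are edges, and any two consecutive ones share a pair.
\item For $i\in[4]$ choose $e_i$ spanning a tetrahedron with both the $i$-th and the $(i+1)$-st edge of this list. These two edges contain five pairs altogether.
\end{enumerate}
By~\eqref{eq:five}, each vertex can be chosen in at least $2\alpha|U|-\alpha|U|/2-10\ge\alpha|U|$ ways. Hence the set $\cS\subseteq(U\setminus Z)^{11}$ of possible outcomes satisfies
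\[
|\cS|\ge\alpha^{11}|U|^{11}>11\cdot19\,|U|^{10}.
\]
For every outcome the sequence
\begin{equation}\label{eq:walk}
r_1r_2r_3\;\;abc\;\,e_1\;\,ubc\;\,e_2\;\,uyc\;\,e_3\;\,uyz\;\,e_4\;\,xyz\;\;r'_1r'_2r'_3
\end{equation}
is a squared walk. Indeed, four consecutive terms that include some $e_i$ consist of $e_i$ and one of the two edges next to it, and all other cases are covered by step~(1).

Apply Lemma~\ref{lem:lift} to $\cS$ and to the sequence of $19$ coordinates spelled out by the inner part of~\eqref{eq:walk}. We obtain distinct vertices $v_1,\dots,v_{19}\in U\setminus Z$. Any four consecutive terms of $r_1r_2r_3\,v_1\dots v_{19}\,r'_1r'_2r'_3$ agree with the corresponding terms of~\eqref{eq:walk} for some outcome in $\cS$, so they span a tetrahedron.
\end{proof}

\section{Absorbing path}\label{sec:abs}

We say that a squared path $abcdef$ \emph{absorbs} a vertex $v$ if $abc\,v\,def$ is a squared path too. Absorbers can be appended directly to a given path, so no connections are needed in this section.

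\begin{proof}[Proof of Proposition~\ref{prop:abs}]
Put $T=\lfloor\alpha n/7\rfloor$, so that $3+6T\le\alpha n$. Let $A_0$ be a single ordered edge. We construct squared paths $A_1,\dots,A_T$, each arising from its predecessor by appending a \emph{block} of six vertices.

Suppose that $A_i$ is given for some $i<T$, and let $v\in V$. Choose new vertices $a,b,c,d,e,f\ne v$ in this order, requiring each of them to form an edge
\begin{itemize}
\item with the three pairs among its three immediate predecessors in the extended sequence, and
\item with $vu$ for each of its at most two immediate predecessors $u$ within the block.
\end{itemize}
Then $A_i\,abcdef$ is a squared path and $abcdef$ absorbs $v$. Each choice involves at most five pairs and has to avoid at most $\alpha n$ vertices. By~\eqref{eq:five} with $U=V$, at least $(\alpha n)^6$ blocks therefore extend $A_i$ and absorb $v$.

Let $h_i(v)$ be the number of blocks of $A_i$ that absorb $v$. Give $v$ the weight $2^{-h_i(v)}$, and let $\Psi_i$ be the total weight of $V$. At most $n^6$ blocks extend $A_i$, so by averaging one of them absorbs vertices of total weight at least $\alpha^6\Psi_i$. Appending this block halves their weights, whence $\Psi_{i+1}\le(1-\alpha^6/2)\Psi_i$. As $\Psi_0=n$, every vertex $v$ satisfies $2^{-h_T(v)}\le\Psi_T\le n\exp(-\alpha^6T/2)$. Since $n$ is large, this gives
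\[
h_T(v)\ge\frac{\alpha^6T}{2}-\ln n\ge\frac{\alpha^7n}{25}\ge\mu n .
\]

Set $A=A_T$. Given $X\subseteq V\setminus V(A)$ with $|X|\le\mu n$, greedily assign to each $v\in X$ its own block that absorbs it, and insert $v$ in the middle of that block. Four consecutive vertices of the resulting sequence either are consecutive in $A$ or lie in one of the paths $abc\,v\,def$. So the sequence is a squared path, and its end-triples are those of $A$.
\end{proof}

\section{Almost spanning path}\label{sec:cover}

\subsection{Heavy paths}
For a weight function $w$ and a set $X$ we write $w(X)=\sum_{v\in X}w(v)$.

\begin{lemma}\label{lem:heavy}
Let $U$ be good and let $w\colon U\to[0,1]$ have mean $\bar w=w(U)/|U|$. Then $U$ contains a squared path $Q$ on $4k$ vertices with $w(V(Q))\ge4k\bar w-1$.
\end{lemma}

\begin{proof}
Put $N=|U|$ and $\eps=1/(4k)$. List $U$ as $u_1,\dots,u_N$ with $w(u_1)\ge\dots\ge w(u_N)$, and let
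\[
I_j=\{u_i\colon i\le(j/4+\eps)N\}\qquad\text{for } j=0,1,2,3 .
\]
Define $f(t)=w(u_{\lceil tN\rceil})$ for $0<t\le1$ and $f(t)=0$ for $t>1$. The integral of $f$ is $\bar w$, and $w(v)\ge f(t)$ whenever $v\in I_j$ and $t\ge j/4+\eps$. Thus every $(z_0,z_1,z_2,z_3)\in I_0\times I_1\times I_2\times I_3$ satisfies
\begin{equation}\label{eq:heavy}
\sum_{j=0}^3w(z_j)\ge\sum_{j=0}^3\,4\int_{j/4+\eps}^{(j+1)/4+\eps}f(t)\,dt=4\int_\eps^{1+\eps}f(t)\,dt\ge4(\bar w-\eps).
\end{equation}

Let $\cS$ be the set of those quadruples in $I_0\times I_1\times I_2\times I_3$ that span a tetrahedron. We count them by choosing $z_0,z_1,z_2,z_3$ in turn. Since $\rho(U)\le1/5$, the numbers of choices are at least
\[
|I_0|,\qquad|I_1|-1,\qquad|I_2|-N/5,\qquad|I_3|-3N/5 ,
\]
and each of these is at least $\eps N/2$. So $|\cS|\ge(\eps N/2)^4>16kN^3$.

Apply Lemma~\ref{lem:lift} to the sequence that runs through the four coordinates $k$ times. It yields a squared path $Q$ on $4k$ vertices that is a concatenation of $k$ members of $\cS$. By~\eqref{eq:heavy}, its weight is at least $4k(\bar w-\eps)=4k\bar w-1$.
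\end{proof}

\subsection{Keeping the unused vertices good}
We need all the ratios $\rho_{xy}(U)$ to stay small as the set $U$ of unused vertices shrinks. We therefore give a large weight to the vertices that lie in sets $B_{xy}$ of large ratio, and use those vertices first. Put
\[
q=4k+19,\qquad m=\frac{\mu n}{2},\qquad\lambda=\sqrt n,\qquad\text{and}\qquad\Phi(U)=\sum_{xy}\exp\bigl(\lambda\rho_{xy}(U)\bigr),
\]
where the sum is over all pairs in $V$. As $n$ is large, we have $\lambda q^2\le m$.

\begin{lemma}\label{lem:step}
Let $P$ be a squared path such that $U=V\setminus V(P)$ is good and $|U|>\mu n$. Then $P$ can be extended at its end by a set $X\subseteq U$ of $q$ vertices so that
\[
\Phi(U\setminus X)\le\exp(21\lambda/m)\,\Phi(U).
\]
\end{lemma}

\begin{proof}
The numbers $p_{xy}=\exp(\lambda\rho_{xy}(U))/\Phi(U)$ are positive and sum to $1$. Define $w\colon U\to[0,1]$ by
\[
w(v)=\sum_{xy\colon v\in B_{xy}}p_{xy},\qquad\text{so that}\qquad\bar w=\sum_{xy}p_{xy}\,\rho_{xy}(U).
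\]
Take the path $Q$ from Lemma~\ref{lem:heavy}. Use Proposition~\ref{prop:con} with $Z=V(P)\cup V(Q)$ to join the last triple of $P$ to the first triple of $Q$. This is allowed because $|Z\cap U|=4k\le\alpha|U|/2$. We have now extended $P$ by a set $X\subseteq U$ of $q$ vertices with
\begin{equation}\label{eq:wX}
w(X)\ge4k\bar w-1\ge q\bar w-20 .
\end{equation}

The ratio belonging to a pair $xy$ changes by
\[
\Delta_{xy}=\rho_{xy}(U\setminus X)-\rho_{xy}(U)=\frac{q\,\rho_{xy}(U)-|B_{xy}\cap X|}{|U|-q}\,.
\]
Since $|U|-q\ge m$, we have $|\Delta_{xy}|\le q/m\le1/\lambda$. Moreover, \eqref{eq:wX} gives
\[
\sum_{xy}p_{xy}\Delta_{xy}=\frac{q\bar w-w(X)}{|U|-q}\le\frac{20}{m}\,.
\]
Using $e^t\le1+t+t^2$ for $|t|\le1$, and then $\lambda q^2\le m$, we conclude that
\[
\frac{\Phi(U\setminus X)}{\Phi(U)}=\sum_{xy}p_{xy}\exp(\lambda\Delta_{xy})\le1+\frac{20\lambda}{m}+\frac{\lambda^2q^2}{m^2}\le1+\frac{21\lambda}{m}\le\exp(21\lambda/m).\qedhere
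\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Let $U_0$ be the set of vertices outside the given path. Then $|U_0|\ge(1-\alpha)n$ and
\[
\rho(U_0)\le\frac{1/5-\alpha}{1-\alpha}\le\frac{1-4\alpha}{5}\,,
\]
so $U_0$ is good. Extend the path by Lemma~\ref{lem:step} for as long as the set of unused vertices is good and has more than $\mu n$ elements. Let $U$ be this set when the process stops. It suffices to show that $U$ is good, for then the process can only have stopped because $|U|\le\mu n$.

Clearly $|U|>\mu n-q\ge\mu n/2$. There were at most $n/q$ steps, so
\[
\exp\bigl(\lambda\rho(U)\bigr)\le\Phi(U)\le\exp\Bigl(\frac{21\lambda n}{qm}\Bigr)\Phi(U_0)\le n^2\exp\Bigl(\frac{42\lambda}{q\mu}+\lambda\rho(U_0)\Bigr).
\]
We take logarithms and divide by $\lambda$. Since $q\ge240/(\alpha\mu)$ and $n$ is large, we obtain
\[
\rho(U)\le\rho(U_0)+\frac{42}{q\mu}+\frac{2\ln n}{\sqrt n}\le\frac{1-4\alpha}{5}+\frac\alpha5+\frac\alpha5=\frac{1-2\alpha}{5}\,.\qedhere
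\]
\end{proof}

\begin{remark}\label{rem:n0}
One may take $n_0=\lceil\alpha^{-100}\rceil$ in Theorem~\ref{thm:main}. Indeed, writing $N$ for the size of a good set, the only largeness assumptions we have used are
\begin{gather*}
\alpha N\ge8k,\qquad\alpha^{11}N>209,\qquad N>2^{16}k^5,\\
\alpha^7n\ge32(1+\ln n),\qquad\mu\sqrt n\ge2q^2,\qquad\alpha\sqrt n\ge10\ln n .
\end{gather*}
They hold for $n\ge\alpha^{-100}$, because $\alpha\le1/5$ then gives $k\le\alpha^{-13}$, $q\le\alpha^{-14}$, and $N\ge\alpha^{-90}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AHK} S. Arora, E. Hazan, and S. Kale, \emph{The multiplicative weights update method: a meta-algorithm and applications}, Theory Comput. \textbf{8} (2012), 121--164.

\bibitem{BLM} D. Bandyopadhyay, A. Lo, and R. Mycroft, \emph{Towards P\'osa's conjecture for $3$-graphs}, arXiv:2603.28202.

\bibitem{BR} W. Bedenknecht and Chr. Reiher, \emph{Squares of Hamiltonian cycles in $3$-uniform hypergraphs}, Random Structures Algorithms \textbf{56} (2020), 339--372; arXiv:1712.08231.

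\bibitem{Dirac} G. A. Dirac, \emph{Some theorems on abstract graphs}, Proc. London Math. Soc. (3) \textbf{2} (1952), 69--81.

\bibitem{GGJKO} S. Glock, S. Gould, F. Joos, D. K\"uhn, and D. Osthus, \emph{Counting Hamilton cycles in Dirac hypergraphs}, Combin. Probab. Comput. \textbf{30} (2021), 631--653.

\bibitem{JKS} F. Joos, M. K\"uhn, and B. Sch\"ulke, \emph{Decomposing hypergraphs into cycle factors}, arXiv:2104.06333.

\bibitem{KM} P. Keevash and R. Mycroft, \emph{A geometric theory for hypergraph matching}, Mem. Amer. Math. Soc. \textbf{233} (2015), no.~1098.

\bibitem{KSS} J. Koml\'os, G. N. S\'ark\"ozy, and E. Szemer\'edi, \emph{Proof of the Seymour conjecture for large graphs}, Ann. Comb. \textbf{2} (1998), 43--60.

\bibitem{LS} R. Lang and N. Sanhueza-Matamala, \emph{A hypergraph bandwidth theorem}, arXiv:2412.14891.

\bibitem{PSS} M. Pavez-Sign\'e, N. Sanhueza-Matamala, and M. Stein, \emph{Towards a hypergraph version of the P\'osa--Seymour conjecture}, Adv. Comb. (2023), Paper No.~3.

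\bibitem{Pi} O. Pikhurko, \emph{Perfect matchings and $K_4^3$-tilings in hypergraphs of large codegree}, Graphs Combin. \textbf{24} (2008), 391--404.

\bibitem{RRS06} V. R\"odl, A. Ruci\'nski, and E. Szemer\'edi, \emph{A Dirac-type theorem for $3$-uniform hypergraphs}, Combin. Probab. Comput. \textbf{15} (2006), 229--251.

\bibitem{RRS08} V. R\"odl, A. Ruci\'nski, and E. Szemer\'edi, \emph{An approximate Dirac-type theorem for $k$-uniform hypergraphs}, Combinatorica \textbf{28} (2008), 229--260.

\bibitem{Sp} J. Spencer, \emph{Balancing games}, J. Combin. Theory Ser. B \textbf{23} (1977), 68--74.

\bibitem{WW} Z. Wang and S. Wei, \emph{Blowing up the P\'osa--Seymour theorem}, arXiv:2612.03689.

\end{thebibliography}

\end{document}
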